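# Short time solutions of the first order master equation with singular couplings: the Coulomb threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayorga proved that the master equation of first order mean field games has a short-time classical solution, without convexity or monotonicity, when the couplings are smooth. We determine how singular the couplings may be. For couplings given by even kernels $K,G$, the equation is solvable near smooth positive densities for every smooth Hamiltonian, by solutions that respect translation symmetry, if and only if $|\hat K(k)|+|\hat G(k)|=O(|k|^{-2})$. Thus the Coulomb interaction, of either sign, is allowed and is the endpoint. For milder singularities we solve the equation on classes of Frostman measures, and obtain Mayorga's theorem as a special case. For strictly convex Hamiltonians a one-sided condition suffices. It admits kernels of any order and is sharp on the whole Riesz family.

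**Contents.** 1. Introduction. 2. Preliminaries. 3. Main statements. 4. Solving the MFG system. 5. Regularity in $\mu$. 6. Solution to the master equation. 7. Appendix.

## 1. Introduction

The master equation of a first order mean field game (MFG) on the torus is

$$
\begin{cases}
\partial_su+\displaystyle\int_{\mathbb T^d}\nabla_\mu u(s,q,\mu)(x)\cdot\mathcal H_p\big(x,\nabla_qu(s,x,\mu),\mu\big)\,\mu(dx)+\mathcal H(q,\nabla_qu,\mu)=0,\\[2mm]
u(0,q,\mu)=g(q,\mu).
\end{cases}\tag{1.1}
$$

Here $0\le s\le T$, $q\in\mathbb T^d$, and $\mu$ is a probability measure. Mayorga [May20] showed that (1.1) has a classical solution for small $T$ when $\mathcal H=H(q,p)+F(q,\mu)$ and $H,F,g$ are smooth. He assumed neither convexity of $H$ nor monotonicity of $F$ and $g$. Our purpose is to find out how much smoothness of the couplings this theorem needs.

Mean field games were introduced in [LL07, HMC06]. Their equilibria, which are the characteristics of (1.1), solve the MFG system

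$$
\begin{cases}
\partial_tU+\mathcal H(q,\nabla U,\sigma_t)=0, & U(0)=g(\cdot,\sigma_0),\\
\partial_t\sigma+\operatorname{div}\big(\sigma\,\mathcal H_p(q,\nabla U,\sigma_t)\big)=0, & \sigma_s=\mu,
\end{cases}\tag{1.2}
$$

on $[0,s]\times\mathbb T^d$. The basic model, used with smooth even kernels in [GS15], is the pair interaction

$$
\mathcal H(q,p,\mu)=H(q,p)-(K*\mu)(q),\qquad g(q,\mu)=g_0(q)+(G*\mu)(q).\tag{1.3}
$$

With these signs and $H$ convex, kernels with nonnegative Fourier coefficients are monotone in the sense of Lasry and Lions.

For the system (1.2), singular couplings have mostly been studied under convexity and monotonicity. Weak and classical solutions for local couplings are constructed in [CG15] and [Mun22]. Loeper [Loe06] solved a two-point problem for the Euler–Poisson system, which is the planning version of (1.2) with a monotone Coulomb coupling. Attractive Riesz couplings appear in stationary games with diffusion [BC23].

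For the master equation, the first short-time result without noise is due to Gangbo and Święch [GS15]; see also [Bes16]. Local theories for more general models are developed in [CCD22, CD18, CCP23, BLL23] and, recently, by Mou, Zhang and Zhou [MZZ26]. Global results without noise, under structural conditions, are in [GM22, BWYY26]. In the absence of noise, these works need at least forces that are Lipschitz over all measures, which for (1.3) means $K,G\in C^{1,1}$. The closest result for singular couplings is that of Ambrose and Mészáros [AM23]. They treat local Hamiltonians on Sobolev densities without monotonicity, but rely on nondegenerate individual noise. We know of no earlier result on (1.1) with Coulomb or singular Riesz couplings.

The threshold can be seen by linearizing (1.2)–(1.3) at the uniform density, with $H=\pm\frac12|p|^2$ and $g_0=0$. The $k$-th Fourier mode of the density then obeys $\phi''=\pm4\pi^2|k|^2\hat K(k)\phi$. If $K$ is even and $|k|^2\hat K(k)$ is unbounded, then for one of the signs the boundary value problem is resonant at arbitrarily short times. A similar mode analysis is used by Cirant [Cir19] for games with diffusion. Our main task is to show that there is no further obstruction, for the nonlinear equation and at general densities.

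Our method differs from that of [May20], where $u$ is differentiated in $\mu$ through averages of Dirac masses. Singular couplings are not smooth at such measures. Below the Coulomb singularity we differentiate the characteristics directly, using a pointwise kernel inequality familiar from mean-field limits [Hau09]. At and above it we use an energy estimate (Lemma 4.3). In the convex case this is based on the duality identity of [LL07]. No regularity of $\hat K$ or $\hat G$ as functions of $k$ is needed, which is what makes an exact characterization possible. The passage from the linearized system to the master equation follows the general plan of [CDLL19, AM23].

## 2. Preliminaries

- We write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and give $\mathscr P(\mathbb T^d)$ the weak topology. Laws of $\mathbb R^d$-valued random variables are taken modulo $\mathbb Z^d$. The exponent conjugate to $r$ is $r'$. A *modulus* is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$. Always $s\le T\le1$.

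- Fix $\alpha\in[0,d]$. For $M\ge1$, the Frostman class
$$\mathscr P_M=\{\mu:\ \mu(B(x,t))\le Mt^\alpha\text{ for all open balls }B(x,t)\}$$
is compact. It equals $\mathscr P(\mathbb T^d)$ when $\alpha=0$. If $\Psi-\mathrm{id}$ is periodic and $\frac12$-Lipschitz, then $\Psi^{-1}$ is $2$-Lipschitz, so
$$\Psi_\#\mathscr P_M\subset\mathscr P_{2^\alpha M}.\tag{2.1}$$

- Put $\langle k\rangle^2=1+4\pi^2|k|^2$. The norm of the Sobolev space $H^j$ is given by $\|f\|_j^2=\sum_k\langle k\rangle^{2j}|\hat f(k)|^2$, and $H^j_0$ is the subspace of mean zero. For functions of $t\in[0,s]$ we write
$$|f|_j=\sup_t\|f(t)\|_j,\qquad [f]_j^2=\frac1s\int_0^s\|f(t)\|_j^2\,dt.$$

- We use the standard transport estimate for an integer $j\ge0$ and a drift $b$ bounded in $C^{\max(j,1)}$, together with the dual of its case $j=1$:
$$\partial_tw+b\cdot\nabla w=f\ \Longrightarrow\ |w|_j\le C\big(\|w(0)\|_j+s[f]_j\big),\tag{2.2}$$
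$$\partial_t\rho+\operatorname{div}(b\rho)=\operatorname{div}e\ \Longrightarrow\ |\rho|_{-1}\le C\big(\|\rho(s)\|_{-1}+s[e]_0\big).\tag{2.3}$$

### 2.1. Differentiability in the measure variable

Let $1<r<\infty$, and let $z$ range over a compact set of parameters. We call $f(z,\mu)$ *uniformly $r$-differentiable on $\mathscr P_M$* if there are fields $\nabla_\mu f(z,\mu)$, uniformly bounded in $L^{r'}(\mu)$, and a modulus $\omega$ such that

$$
\big|f(z,\nu)-f(z,\mu)-\mathbb E[\nabla_\mu f(z,\mu)(X)\cdot(Y-X)]\big|\le\varepsilon\,\omega(\varepsilon),\qquad\varepsilon=\|Y-X\|_{L^r},\tag{2.4}
$$

for all bounded random variables $X,Y$ with laws $\mu,\nu\in\mathscr P_M$. Such an $f$ is Lipschitz for the $r$-Wasserstein distance.

**Lemma 2.1.** *Let $f$ be continuous and uniformly $r$-differentiable on $\mathscr P_{2^\alpha M}$. For $\mu\in\mathscr P_M$ the field $\nabla_\mu f(z,\mu)$ is unique, and $\int\nabla_\mu f(z,\mu)\cdot v\,d\mu$ is jointly continuous in $z$, $\mu\in\mathscr P_M$ and $v\in C(\mathbb T^d;\mathbb R^d)$.*

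*Proof.* For Lipschitz $v$, (2.1) and (2.4) show that the integral is the uniform limit, as $t\to0$, of the continuous functions $t^{-1}[f(z,(\mathrm{id}+tv)_\#\mu)-f(z,\mu)]$. For general $v$ it is bounded by $C\|v\|_\infty$, and we conclude by density. ∎

Suppose $\alpha=0$ and $r=2$. The Wasserstein gradient used in [May20] gives a first order expansion along all transport plans, not only optimal ones ([May20, Lemma 2.5]; see also [GT19]). Testing with $Y=X+tv(X)$ shows that it coincides with our $\nabla_\mu f$.

### 2.2. Assumptions for Frostman measures

**(A)** There is $r_0\in(1,\infty)$ such that the following holds for every $M$, both for $f=g$ with $z=q$, and for $f=\mathcal H$ with $z=(q,p)$ in any compact set. The functions $f,\nabla_zf,\nabla_z^2f$ are jointly continuous in $z$ and $\mu\in\mathscr P_M$, and $f,\nabla_zf$ are uniformly $r_0$-differentiable on $\mathscr P_M$.

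*Examples.* These are verified in the Appendix.

1. The coefficients of [May20] satisfy (A) with $\alpha=0$ and any $r_0>1$. So does (1.3) when $H,g_0,K,G$ are $C^2$.
2. Let $0<\beta<\alpha\le d$. Then (1.3) satisfies (A) if $H,g_0$ are $C^2$, the kernels belong to $W^{2,1}(\mathbb T^d)\cap C^2(\mathbb T^d\setminus\{0\})$, and $|\nabla^2K(x)|+|\nabla^2G(x)|\le C|x|^{-\beta}$.

### 2.3. Assumptions for Sobolev densities

Here the coefficients are given by (1.3), with $H,g_0$ of class $C^\infty$ and $K,G$ real distributions. Fix an integer $n\ge2$ with $|\hat K(k)|+|\hat G(k)|\le C\langle k\rangle^n$, and put
$$N=2n+d+7.$$
We assume one of the following two conditions.

**(B)** $\sup_k\langle k\rangle^2\big(|\hat K(k)|+|\hat G(k)|\big)<\infty$.

**(C)** $H_{pp}$ is positive definite everywhere. There are $\theta\ge0$, $c_0>0$, $\kappa\ge0$ and, for each $\varepsilon>0$, a number $\kappa_\varepsilon\ge0$ such that for all $k$
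$$
\langle k\rangle^2\operatorname{Re}\hat K(k)\ge c_0\langle k\rangle^{2\theta}-\kappa,\qquad
\langle k\rangle^2\operatorname{Re}\hat G(k)\ge-\varepsilon\langle k\rangle^{\theta}-\kappa_\varepsilon.\tag{2.5}
$$

Necessarily $\theta\le n$. For $\theta=0$, (2.5) only says that its two left-hand sides are bounded below. This covers the sum of any monotone kernel and a Coulomb kernel of either sign.

### 2.4. Definitions of classical solutions

**Frostman measures.** A classical solution on $[0,T]\times\mathbb T^d\times\mathscr P_M$, with exponent $r$, is a function $u$ such that:

- $u,\partial_su,\nabla_qu$ are continuous, and $u$ is uniformly $r$-differentiable;
- $\nabla_qu$ is Lipschitz in $(q,\mu)$ for the $r$-Wasserstein distance, uniformly in $s$;
- (1.1) holds at every point.

**Sobolev densities.** Let $m\ge\ell>d/2+2$ be integers and let $\mathcal O$ be open in $\{\mu\in H^m:\int\mu=1\}$. We write $u(s,\mu)=u(s,\cdot,\mu)$, and $Du$ for the Fréchet derivative in $\mu$. A classical solution on $[0,T]\times\mathcal O$ is a map $u\in C^1([0,T]\times\mathcal O;H^\ell)$ such that $\|Du(s,\mu)\eta\|_\infty\le C\|\eta\|_{\ell-2}$ and

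$$
\partial_su-Du\big[\operatorname{div}(\mu H_p(\cdot,\nabla u))\big]+H(\cdot,\nabla u)=K*\mu,\qquad u(0,\mu)=g_0+G*\mu.\tag{2.6}
$$

The bound extends $Du$ to $H_0^{\ell-2}$, so the second term is defined at every $q$. Equation (2.6) is (1.1), with the integral read as a duality pairing.

The solution is *covariant* if $\mathcal O$ is translation invariant and $u(s,q+x,\mu(\cdot-x))=u(s,q,\mu)$ for all $x$. When $H$ and $g_0$ do not depend on $q$, translates of solutions are solutions. In that case a solution that is unique on an invariant domain is automatically covariant.

## 3. Main statements

**Statement 1** (Theorem 6.1). *Under (A), for every $M$ and $r>r_0$ there is $T>0$ such that (1.1) has a classical solution on $[0,T]\times\mathbb T^d\times\mathscr P_M$ with exponent $r$.*

With $\alpha=0$ and $r=2$ this contains the main theorem of [May20]. Its new content is the case of singular couplings.

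**Statement 2** (Theorem 6.2). *Assume (B) or (C). Let $\ell\ge2N$, $m=\ell+11N$, $R>1$, and*
$$\mathcal O_R=\Big\{\mu\in H^m:\ \textstyle\int\mu=1,\ \|\mu\|_m<R,\ \min\mu>1/R\Big\}.$$
*For some $T>0$ there is a classical solution $u\in C^1([0,T]\times\mathcal O_R;H^\ell)$. It is covariant if $H$ and $g_0$ do not depend on $q$. Under (B) the condition $\min\mu>1/R$ may be omitted.*

Theorems 6.1 and 6.2 also contain uniqueness assertions.

Call a pair $(K,G)$ *admissible* for a class of Hamiltonians if the following holds. For every $H$ in the class, every smooth $g_0$ and every smooth positive probability density $\mu_*$, there is a classical solution on some $[0,T]\times\mathcal O$ with $\mu_*\in\mathcal O$. This solution can be taken covariant when $H,g_0,\mu_*$ do not depend on $q$.

**Statement 3** (Theorem 6.4). *Let $K,G$ be even real distributions.*

*(a) The pair is admissible for all smooth $H$ if and only if (B) holds.*

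*(b) Suppose that $1+|k|^2\hat K(k)^+$ is comparable to a power of $\langle k\rangle$, or that $K,G$ are nonnegative multiples of one kernel. Then the pair is admissible for all smooth $H$ with $H_{pp}>0$ if and only if (2.5) holds for some $\theta\ge0$.*

As an illustration, let $W_\tau$ be the Riesz kernel, with $\hat W_\tau(k)=|k|^{-\tau}$ for $k\ne0$. The Coulomb case is $\tau=2$ and the local case is $\tau=0$. For $K=G=cW_\tau$ we obtain the following.

| Range | Hamiltonian | Short-time solution |
|---|---|---|
| $\tau>d+2$, any $c$ | arbitrary | on all measures |
| $2<\tau\le d+2$, any $c$ | arbitrary | on Frostman measures with $\alpha>d+2-\tau$ |
| $\tau=2$, any $c$ | arbitrary | on Sobolev densities |
| $\tau<2$, $c>0$ | $H_{pp}>0$ | on positive Sobolev densities |
| $\tau<2$, $c<0$ | $\frac12\lvert p\rvert^2$, with $g_0=0$ | no covariant one near the uniform density |

Part (b) covers every pair of Riesz kernels. For instance, with a local congestion cost $K=W_0$, the attractive coupling $G=-W_\tau$ is admissible for strictly convex Hamiltonians exactly when $\tau>1$.

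Our Sobolev exponents are not optimized. The necessity results do not exclude noncovariant, and hence nonunique, solutions; Remark 6.5 gives an obstruction that needs no symmetry assumption. For strictly convex Hamiltonians and pairs outside (b), we do not claim that (2.5) is necessary.

## 4. Solving the MFG system

### 4.1. Characteristics and Frostman measures

Assume (A) and fix $M$. Let $R_0=1+\sup|\nabla_qg|$, the supremum being over $\mathbb T^d\times\mathscr P_{2^\alpha M}$. Given a path $\sigma\in C([0,s];\mathscr P_{2^\alpha M})$, put
$$h(t,q,p)=\mathcal H(q,p,\sigma_t),\qquad\psi=g(\cdot,\sigma_0),\qquad\Gamma=(\nabla_{(q,p)}h,\nabla\psi).$$
We view $\Gamma$ as an element of the space $\mathcal E$ of pairs of continuous vector fields on $[0,s]\times\mathbb T^d\times\{|p|\le R_0\}$ and on $\mathbb T^d$, with the supremum norm. Consider

$$
\dot Q=h_p(t,Q,P),\quad\dot P=-h_q(t,Q,P),\qquad Q(s)=x,\quad P(0)=\nabla\psi(Q(0)).\tag{4.1}
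$$

Solve the equations forward from $Q(0)=y$, $P(0)=\nabla\psi(y)$. For small $T$ we have $|P|\le R_0$ and $|\partial_yQ-I|\le CT$. Hence (4.1) has a unique solution $(\Phi_t(x),\Pi_t(x))$, and $\Phi_t-\mathrm{id}$ is periodic, $C^1$ and $\frac12$-Lipschitz.

The classical method of characteristics gives a $C^1$ solution $U$ of $\partial_tU+h(t,q,\nabla U)=0$, $U(0)=\psi$, with $\nabla U(t,\Phi_t)=\Pi_t$. In particular $\nabla U$ is Lipschitz in $(t,q)$. The time $T$ and all these bounds are independent of $\sigma$.

**Lemma 4.1.** *Let tildes refer to a second path, and put $\delta=\|\tilde\Gamma-\Gamma\|$ and $\Delta=|\tilde x-x|+\delta$. For small $T$,*
$$
|\tilde\Phi_t(\tilde x)-\Phi_t(x)|\le C|\tilde x-x|+CT\delta,\qquad\|\nabla\tilde U-\nabla U\|_\infty\le C\delta.\tag{4.2}
$$
*There is a linear map $\mathcal B:\mathcal E\to C([0,s]\times\mathbb T^d;\mathbb R^d)$, depending only on $\sigma$ and of norm at most $CT$, such that*
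$$
\big|\tilde\Phi_t(\tilde x)-\Phi_t(x)-\nabla\Phi_t(x)(\tilde x-x)-\mathcal B(\tilde\Gamma-\Gamma)(t,x)\big|\le\Delta\,\omega(\Delta).\tag{4.3}
$$
*Moreover,*
$$
(\tilde U-U)(s,q)=(\tilde\psi-\psi)(\Phi_0(q))-\int_0^s(\tilde h-h)(t,\Phi_t(q),\Pi_t(q))\,dt+O(\delta^2).\tag{4.4}
$$
*The constants and the modulus $\omega$ do not depend on the paths or on $s$.*

*Proof.* Consider a linear problem
$$(\dot\xi,\dot\pi)=A(t)(\xi,\pi)+e(t),\qquad\pi(0)=A_0\xi(0)+e_0,\qquad\xi(s)\text{ given},$$
with bounded coefficients and with sources of size at most $E$. Integrate $\xi$ from $s$ and $\pi$ from $0$, and absorb the terms that carry a factor $T$. This gives
$$
\sup|\xi|\le C(|\xi(s)|+TE),\qquad\sup|\pi|\le C(|\xi(s)|+E).\tag{4.5}
$$
In particular the problem is uniquely solvable.

The difference of the two solutions of (4.1) solves such a problem. Its coefficients are averages of the Hessians of $\tilde h,\tilde\psi$ along segments. Its sources are components of $\tilde\Gamma-\Gamma$ evaluated on $(\Phi_t(x),\Pi_t(x))$. So (4.5) and the Lipschitz bound on $\nabla\tilde U$ give (4.2).

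The functions $\mathcal H(\cdot,\mu)$ and $g(\cdot,\mu)$, $\mu\in\mathscr P_{2^\alpha M}$, form compact sets in $C^2$. Their Hessians are therefore equicontinuous, and are uniformly close whenever their gradients are. Thus the averaged coefficients differ by at most $\omega(\Delta)$ from the Hessians of $h,\psi$ on $(\Phi_t(x),\Pi_t(x))$. Define $\mathcal B$ as the $\xi$-component of the solution of the problem with these latter coefficients and $\xi(s)=0$. Then (4.5) gives (4.3).

Finally, by (4.2),
$$\partial_t(\tilde U-U)+h_p(t,q,\nabla U)\cdot\nabla(\tilde U-U)=-(\tilde h-h)(t,q,\nabla U)+O(\delta^2).$$
Integration along $\Phi_t(q)$ gives (4.4). ∎

**Proposition 4.2.** *There is $T=T(M)>0$ such that for $s\le T$ and $\mu\in\mathscr P_M$, system (1.2) has exactly one solution with $U\in C^1$ and $\sigma\in C([0,s];\mathscr P_{2^\alpha M})$, the second equation holding in distributions. It satisfies $\sigma_t=\Phi_{t\#}\mu$.*

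*Proof.* Let $\mathcal X$ be the complete metric space, for the supremum distance, of continuous maps $\Psi_t(x)$ such that $\Psi_t-\mathrm{id}$ is periodic and $\frac12$-Lipschitz. Send $\Psi$ to the flow $\Phi$ of the path $\Psi_{t\#}\mu$, which is allowed by (2.1). By (A), $\delta\le C\|\tilde\Psi-\Psi\|_\infty$. By (4.2) the map is a contraction for small $T$, and its fixed point gives a solution.

Let $(\bar U,\sigma)$ be any solution in the stated class, and construct $U,\Phi$ from $\sigma$. The $C^1$ function $\bar U-U$ vanishes at $t=0$ and solves a homogeneous transport equation with bounded continuous drift. By Peano's theorem an integral curve passes through every point, so $\bar U=U$. The continuity equation then has a Lipschitz drift, so $\sigma_t=\Phi_{t\#}\mu$. Hence $\Phi$ is the fixed point. ∎

### 4.2. A linear estimate

Now assume (B) or (C). Fix an even $\chi_0\in C_c^\infty(\mathbb R^d;[0,1])$ that equals $1$ near $0$. For $0<\lambda\le1$ and $1\le L\le\infty$, put $\chi=\sqrt\lambda\,\chi_0(\cdot/L)$. Let $K_\chi,G_\chi$ have Fourier coefficients $\chi^2\hat K,\chi^2\hat G$. The original kernels correspond to $\lambda=1$, $L=\infty$. Consider

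$$
\begin{cases}
\partial_tw+b\cdot\nabla w=K_\chi*\rho+f,&w(0)=G_\chi*\rho(0)+f_0,\\
\partial_t\rho+\operatorname{div}(b\rho+a\nabla w)=\operatorname{div}e,&\rho(s)=\eta.
\end{cases}\tag{4.6}
$$

Here $a(t,q)$ is a symmetric matrix. Under (C) we require $a\ge\Lambda^{-1}I$.

**Lemma 4.3.** *For each integer $j\ge0$ and each $\Lambda$ there are $T,C>0$, independent of $\chi$, such that the following holds for $s\le T$.*

*(i) If $\eta=0$, if $a,b$ are bounded by $\Lambda$ in $C^{j+n+d+5}$, and if $w,\rho\in C^1([0,s];H^{j+n+2})$, then*
$$[\nabla w]_j+s^{-1}|\rho|_{j-1}\le C\big([e]_j+s[f]_{j+1}+\|f_0\|_{j+1}\big).$$

*(ii) If $a,b$ are bounded by $\Lambda$ in $C^{j+N}$ and $w,\rho\in C^1([0,s];H^{j+N})$, then*
$$|w|_j+|\rho|_j\le C\big(\|\eta\|_{j+N}+[e]_{j+N}+[f]_{j+N}+\|f_0\|_{j+N}\big).$$

*Proof.* *Step 1: part (i) with $j=0$, under (B).* Put
$$\mathsf X=[\nabla w]_0,\qquad\mathsf Y=s^{-1}|\rho|_{-1},\qquad\mathsf S=s[f]_1+\|f_0\|_1.$$
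Under either assumption, (2.3) gives
$$\mathsf Y\le C(\mathsf X+[e]_0).\tag{4.7}$$
Under (B), both kernels map $H^{-1}$ to $H^1$. So (2.2) gives $\mathsf X\le|w|_1\le C(s\mathsf Y+\mathsf S)$, and the claim follows for small $s$.

*Step 2: a trace inequality.* Assume (C), and identify Fourier multipliers with their symbols. Let $J(k)=\chi(k)\langle k\rangle^{\theta/2-1}$ and $\mathsf E=[\chi\rho]_{\theta-1}$.

On $\mathbb R^d$ we have $|\nabla J(k)|\le C\langle k\rangle^{\theta/2-2}$, uniformly in $\chi$. The mean value theorem and Peetre's inequality give
$$\langle k\rangle^{1-\theta/2}\,|J(k)-J(l)|\,\langle l\rangle\le C\langle k-l\rangle^{n+4}.$$
The operator $\rho\mapsto J(b\rho)-bJ\rho$ has matrix $\hat b(k-l)(J(k)-J(l))$, and $\sum_k\langle k\rangle^{n+4}|\hat b(k)|\le C$. By Young's inequality,
$$\|J(b\rho)-bJ\rho\|_{1-\theta/2}\le C\|\rho\|_{-1}.$$

The equation for $\rho$ gives
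$$
\frac12\frac d{dt}\|J\rho\|_0^2=\int\nabla J^2\rho\cdot(a\nabla w-e)+\int\nabla J\rho\cdot\big(J(b\rho)-bJ\rho\big)-\frac12\int(J\rho)^2\operatorname{div}b.
$$
Both $\|\nabla J^2\rho\|_0$ and $\|\nabla J\rho\|_{\theta/2-1}$ are at most $\|\chi\rho\|_{\theta-1}$. Also $\|J\rho\|_0^2\le\|\chi\rho\|_{\theta-1}\|\rho\|_{-1}$. Integrating from $\rho(s)=0$ and using (4.7), we get
$$\|J\rho(0)\|_0^2\le Cs\,\mathsf E\,(\mathsf X+[e]_0).\tag{4.8}$$

*Step 3: part (i) with $j=0$, under (C).* The drift cancels in the derivative of $\int w\rho$:
$$\frac d{dt}\int w\rho=\int\big(a\nabla w\cdot\nabla w+\rho\,K_\chi*\rho+f\rho-e\cdot\nabla w\big).$$
By (2.5),
$$\int\rho\,K_\chi*\rho\ge c_0\|\chi\rho\|^2_{\theta-1}-\kappa\|\rho\|_{-1}^2,\qquad\int\rho\,G_\chi*\rho\ge-\varepsilon\|J\rho\|_0^2-\kappa_\varepsilon\|\rho\|_{-1}^2.$$
Integrate over $[0,s]$, insert the boundary conditions and (4.8), and divide by $s$:
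$$\Lambda^{-1}\mathsf X^2+c_0\mathsf E^2\le C\varepsilon\,\mathsf E(\mathsf X+[e]_0)+(\kappa+\kappa_\varepsilon)s\mathsf Y^2+\mathsf Y\mathsf S+\mathsf X[e]_0.$$
Choose first $\varepsilon$ small and then $T$ small. Together with (4.7), this gives $\mathsf X+\mathsf Y\le C([e]_0+\mathsf S)$.

*Step 4: higher derivatives.* For $|\gamma|\le j$, the derivative $\partial^\gamma$ commutes with both convolutions. Hence $(\partial^\gamma w,\partial^\gamma\rho)$ solves (4.6), with the differentiated sources plus Leibniz terms. The extra terms in $f$ are bounded in $H^1$ by $C\|\nabla w\|_j$. Those in $e$ are bounded in $L^2$ by $C(\|\rho\|_{j-1}+\|\nabla w\|_{j-1})$.

The case $j=0$ therefore gives (i) with the additional terms
$$C\big(s[\nabla w]_j+|\rho|_{j-1}+[\nabla w]_{j-1}\big)$$
on the right. The first two are absorbed for small $s$. The third is controlled by induction on $j$.

*Step 5: part (ii).* Apply (i), with index $j+n+1$, to $(w,\rho-\eta)$. The sources are $f+K_\chi*\eta$, $f_0+G_\chi*\eta$ and $e-b\eta$. This bounds $|\rho|_{j+n}$, and then (2.2) bounds $|w|_j$. ∎

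### 4.3. Sobolev densities

Let $\ell,m,\mathcal O_R$ be as in Statement 2, with no lower bound on $\mu$ under (B). A solution $Z=(U,\sigma)$ of (1.2)–(1.3) with unit mass is called *$\Lambda$-regular* if its norm in $C^2([0,s];H^{\ell+7N})$ is at most $\Lambda$ and, under (C), $\sigma\ge1/\Lambda$.

**Proposition 4.4.** *There are $T,\Lambda>0$ such that (1.2)–(1.3) has a $\Lambda$-regular solution for all $s\le T$ and $\mu\in\mathcal O_R$.*

*Proof.* *Step 1: a truncated problem.* First let $\mu$ be smooth. Let $K^L,G^L$ be the truncated kernels with $\lambda=1$ and $L<\infty$. Put $j=m-n-1$. For $\varrho$ in the closed unit ball of $C([0,s];H^{j-1})$, solve
$$\partial_tU+H(q,\nabla U)=K^L*(\mu+\varrho),\qquad U(0)=g_0+G^L*(\mu+\varrho(0)).$$
Then solve $\partial_t\sigma+\operatorname{div}(\sigma b)=0$, $\sigma_s=\mu$, where $b=H_p(q,\nabla U)$.

The data for $U$ are smooth in $q$. They are bounded in $H^{m-2n-2}\subset C^{m-N+5}$, uniformly in $L$ and $\varrho$. By characteristics, there is $T$ depending only on $R$, $m$ and the coefficients such that, for $s\le T$, the functions $U,\sigma$ exist, are smooth in $q$, and satisfy
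$$\sup_t\big(\|U\|_{C^{m-N}}+\|\sigma\|_{C^{m-N}}\big)\le C,\qquad\sigma\ge\frac1{2R}\ \text{ under (C)}.\tag{4.9}$$

Put $\mathcal S\varrho=\sigma-\mu$. For fixed $L$ and $\mu$, the range of $\mathcal S$ is bounded in $C^1([0,s];C^i)$ for every $i$. So $\mathcal S$ is compact, and it is continuous by continuous dependence for ODEs. By the Leray–Schauder theorem it has a fixed point, provided that
$$\varrho=\lambda\mathcal S\varrho,\quad0<\lambda\le1\quad\Longrightarrow\quad|\varrho|_{j-1}<1.\tag{4.10}$$

*Step 2: proof of (4.10).* Let $a=\sigma H_{pp}(q,\nabla U)$. For $|\gamma|\le j$ put
$$f_\gamma=b\cdot\nabla\partial^\gamma U-\partial^\gamma[H(q,\nabla U)],\qquad e_\gamma=b\,\partial^\gamma\sigma+a\nabla\partial^\gamma U-\partial^\gamma(\sigma b).$$
The highest derivatives cancel in both expressions. By the chain rule, $f_\gamma$, $\nabla f_\gamma$ and $e_\gamma$ are sums of products of bounded coefficients and derivatives of $(\nabla U,\sigma)$, of total order at most $j+1$.

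In $f_\gamma$ and $\nabla f_\gamma$ only derivatives of $\nabla U$ occur, each of order at most $j$. In $e_\gamma$ each factor has order at most $j-1$. In any product, all factors but one have order at most $(j+1)/2\le m-N-1$, and these are bounded by (4.9). Hence
$$\|f_\gamma\|_1\le C(1+\|\nabla U\|_j),\qquad\|e_\gamma\|_0\le C(1+\|\sigma\|_{j-1}+\|\nabla U\|_{j-1}).$$

If $\varrho=\lambda(\sigma-\mu)$, then $(\partial^\gamma U,\partial^\gamma(\sigma-\mu))$ solves (4.6) with kernels $\lambda K^L,\lambda G^L$, with $\eta=0$, and with
$$f=f_\gamma+K^L*\partial^\gamma\mu,\qquad f_0=\partial^\gamma(g_0+G^L*\mu),\qquad e=e_\gamma-b\,\partial^\gamma\mu.$$
The terms containing $\mu$ are bounded in the required norms because $j+1+n=m$. Apply Lemma 4.3(i) with index $0$ and sum over $\gamma$:
$$[\nabla U]_j+s^{-1}|\sigma-\mu|_{j-1}\le C\big(1+s[\nabla U]_j+|\sigma-\mu|_{j-1}+[\nabla U]_{j-1}\big).$$
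By interpolation and (4.9), $[\nabla U]_{j-1}\le\varepsilon[\nabla U]_j+C_\varepsilon$. For small $T$ we conclude that $|\sigma-\mu|_{j-1}\le Cs<1$, uniformly in $L,\lambda,\mu$. This proves (4.10).

*Step 3: passage to the limit.* Given $\mu\in\mathcal O_R$, take smooth $\mu^L\to\mu$ in $\mathcal O_R$, and the corresponding fixed points. By (4.9), the equations and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,s];H^{m-2N})$ to a solution of (1.2)–(1.3). Each time derivative costs at most $n\le N$ space derivatives. So the limit is uniformly bounded in $C^2([0,s];H^{m-4N})$, and $m-4N=\ell+7N$. ∎

## 5. Regularity in $\mu$

In both settings we define
$$u(s,q,\mu)=U(s,q),\tag{5.1}$$
where $(U,\sigma)$ is the solution with parameters $(s,\mu)$ from Section 4. In particular $u(0,q,\mu)=g(q,\mu)$. In the Sobolev setting, Proposition 5.2(i) below shows that this is unambiguous.

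### 5.1. Frostman measures

**Proposition 5.1.** *Assume (A) and let $r>r_0$. For small $T$, the function $u$ is uniformly $r$-differentiable on $\mathscr P_M$, with $(s,q)$ as parameters. Moreover $\nabla_qu$ is Lipschitz in $(q,\mu)$.*

*Proof.* Let $X,Y$ have laws $\mu,\nu\in\mathscr P_M$, and put $\varepsilon=\|Y-X\|_{L^r}$. Tildes refer to the solution with parameters $(s,\nu)$. The symbol $o(\varepsilon)$ denotes a quantity bounded by $\varepsilon\omega(\varepsilon)$, for a modulus independent of $s,q,X,Y$.

The variables $X_t=\Phi_t(X)$ and $Y_t=\tilde\Phi_t(Y)$ have laws $\sigma_t$ and $\tilde\sigma_t$. By (A) and (4.2),
$$\delta\le C\sup_t\|Y_t-X_t\|_{L^r}\le C\varepsilon+CT\delta.$$
For small $T$ both $\delta$ and the supremum are at most $C\varepsilon$. The Lipschitz bound on $\nabla_qu$ follows from (4.2).

Let $\xi$ and $\zeta_t$ be the conditional expectations of $Y-X$ and $Y_t-X_t$ given $X$ modulo $\mathbb Z^d$. We view them as elements of $L^{r_0}(\mu)$. Put $\mathcal V=C([0,s];L^{r_0}(\mu))$. For $f=\mathcal H$, $g$ or their gradients, (A) gives
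$$
f(z,\tilde\sigma_t)-f(z,\sigma_t)=\int\nabla_\mu f(z,\sigma_t)(\Phi_t(x))\cdot\zeta_t(x)\,\mu(dx)+o(\varepsilon).\tag{5.2}
$$
For any $\zeta\in\mathcal V$, the integral is bounded by $C\|\zeta\|_{\mathcal V}$. It is also continuous in $(t,z)$. For continuous $\zeta$ this is Lemma 2.1 with $v=\zeta_t\circ\Phi_t^{-1}$, and the general case follows by density. Therefore
$$\tilde\Gamma-\Gamma=\mathcal A\zeta+o(\varepsilon),$$
where $\mathcal A:\mathcal V\to\mathcal E$ is linear, uniformly bounded, and depends only on $(s,\mu)$.

Let $\Delta=|Y-X|+\delta$. Since $\|\Delta\|_{L^r}\le C\varepsilon$ and $\omega$ is bounded, Markov's inequality shows that $\omega(\Delta)\to0$ in every $L^i$, $i<\infty$, uniformly as $\varepsilon\to0$. As $r>r_0$, Hölder's inequality gives $\|\Delta\,\omega(\Delta)\|_{L^{r_0}}=o(\varepsilon)$. Taking conditional expectations in (4.3), we find
$$\zeta=\nabla\Phi\,\xi+\mathcal B\mathcal A\zeta+o(\varepsilon)\quad\text{in }\mathcal V.$$
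For small $T$ we have $\|\mathcal B\mathcal A\|\le\frac12$, and so $\zeta=(I-\mathcal B\mathcal A)^{-1}(\nabla\Phi\,\xi)+o(\varepsilon)$.

Insert this in (5.2) for $f=\mathcal H$ and $f=g$, and then in (4.4). It follows that $u(s,q,\nu)-u(s,q,\mu)$ equals, up to $o(\varepsilon)$, a linear functional of $\xi$. This functional depends only on $(s,q,\mu)$ and is uniformly bounded on $L^{r_0}(\mu)$. It is therefore represented by a field in $L^{r_0'}(\mu)\subset L^{r'}(\mu)$, which proves (2.4). ∎

### 5.2. Sobolev densities

**Proposition 5.2.** *Assume (B) or (C). For each $\Lambda$ there are $T,C>0$ such that the following holds for $s\le T$.*

*(i) Any two $\Lambda$-regular solutions $Z,\tilde Z$ on $[0,s]$, with terminal densities $\mu,\tilde\mu$, satisfy*
$$|\tilde Z-Z|_j\le C\|\tilde\mu-\mu\|_{j+N},\qquad0\le j\le\ell+5N.$$

*(ii) Let $Z$ be the solution of Proposition 4.4 for $\mu\in\mathcal O_R$. There is a linear map $\eta\mapsto\dot Z[\eta]$ on $H_0^{\ell+3N}$, with $|\dot Z[\eta]|_j\le C\|\eta\|_{j+N}$ for $0\le j\le\ell+2N$, such that every $\Lambda$-regular solution $\tilde Z$ satisfies*
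$$\big|\tilde Z-Z-\dot Z[\tilde\mu-\mu]\big|_\ell\le C\|\tilde\mu-\mu\|^2_{\ell+3N}.\tag{5.3}$$

In (5.3) the density $\tilde\mu$ need not belong to $\mathcal O_R$. We will use this in Section 6.

*Proof.* (i) Let $(U^y,\sigma^y)=Z+y(\tilde Z-Z)$. The difference $\tilde Z-Z$ solves (4.6) with $\chi=1$, no sources, $\eta=\tilde\mu-\mu$, and
$$b=\int_0^1H_p(q,\nabla U^y)\,dy,\qquad a=\int_0^1\sigma^yH_{pp}(q,\nabla U^y)\,dy.$$
These coefficients are bounded in $C^{\ell+6N}$, and $a$ is uniformly positive definite under (C). Apply Lemma 4.3(ii).

(ii) Let $\eta$ be smooth with mean zero, and let $Z^\varepsilon$ be the solution for $\mu+\varepsilon\eta$. By (i) and the equations, the quotients $(Z^\varepsilon-Z)/\varepsilon$ are bounded in $C([0,s];H^{\ell+5N})$ and in $C^1([0,s];H^{\ell+4N})$. A subsequence converges in $C([0,s];H^{\ell+4N})$.

The limit $\dot Z[\eta]$ lies in $C^1([0,s];H^{\ell+3N})$ and solves (4.6) with no sources and with
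$$b=H_p(q,\nabla U),\qquad a=\sigma H_{pp}(q,\nabla U).\tag{5.4}$$
By Lemma 4.3(ii) it is unique, hence linear in $\eta$, and it obeys the stated bounds. Extend it by density to $H_0^{\ell+3N}$. The extension still solves the linear system, and lies in $C^1([0,s];H^{\ell+N})$.

The remainder in (5.3) solves (4.6) with coefficients (5.4) and $\eta=f_0=0$. Up to sign, its sources $f,e$ are the second order Taylor remainders of $H(q,\nabla U)$ and $\sigma H_p(q,\nabla U)$. Since $H^{\ell+N}$ is an algebra, part (i) gives
$$|f|_{\ell+N}+|e|_{\ell+N}\le C|\tilde Z-Z|^2_{\ell+N+1}\le C\|\tilde\mu-\mu\|^2_{\ell+3N}.$$
Lemma 4.3(ii) now gives (5.3). ∎

## 6. Solution to the master equation

### 6.1. Existence and uniqueness

**Theorem 6.1.** *Assume (A), and let $M\ge1$ and $r>r_0$. For small $T$, the function (5.1) is a classical solution on $[0,T]\times\mathbb T^d\times\mathscr P_M$. Every classical solution defined on $[0,T]\times\mathbb T^d\times\mathscr P_{2^\alpha M}$ agrees with it on $\mathscr P_M$ for small $s$, and for all $s\le T$ if $\alpha=0$.*

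*Proof.* Choose $T$ so that Propositions 4.2 and 5.1 hold for $M$, $2^\alpha M$ and $4^\alpha M$. Let $\mu\in\mathscr P_{2^\alpha M}$ and $0\le t<s\le T$. The restriction to $[0,t]$ of the solution with parameters $(s,\mu)$ is a solution with parameters $(t,\sigma_t)$. By uniqueness,
$$U(t,q)=u(t,q,\sigma_t).\tag{6.1}$$

Put $v=\mathcal H_p(\cdot,\nabla_qu(s,\cdot,\mu),\mu)$. The functions $\partial_tU$ and $\partial_t\Phi$ are Lipschitz in time. Therefore
$$U(t,q)=u(s,q,\mu)+(s-t)\,\mathcal H(q,\nabla_qu(s,q,\mu),\mu)+O((s-t)^2),$$
$$\Phi_t=\mathrm{id}-(s-t)v+O((s-t)^2).$$
Apply Proposition 5.1 with $Y=\Phi_t(X)$ to the right side of (6.1). We obtain, uniformly as $s-t\to0$,
$$
\frac{u(s,q,\mu)-u(t,q,\mu)}{s-t}=-\mathcal H(q,\nabla_qu(s,q,\mu),\mu)-\int\nabla_\mu u(t,q,\mu)\cdot v\,d\mu+o(1).\tag{6.2}
$$

By (6.1) and the Lipschitz bounds in $\mu$, both $u$ and $\nabla_qu$ are Lipschitz in time. They are thus jointly continuous on $\mathscr P_{2^\alpha M}$. By Lemma 2.1, the two main terms on the right of (6.2) are continuous in $(s,t,q,\mu)$ for $\mu\in\mathscr P_M$. Hence $\partial_su$ exists, is continuous, and satisfies (1.1).

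Let $\bar u$ be another solution. For small $s$, Picard iteration in the space $\mathcal X$ of Proposition 4.2 solves
$$\partial_t\Psi_t=\mathcal H_p\big(\Psi_t,\nabla_q\bar u(t,\Psi_t,\bar\sigma_t),\bar\sigma_t\big),\qquad\bar\sigma_t=\Psi_{t\#}\mu,\qquad\Psi_s=\mathrm{id}.$$
If $\alpha=0$, the Lipschitz constraint on $\Psi$ is unnecessary and any $s\le T$ is allowed. By (2.4) and (1.1), the pair $(\bar u(t,\cdot,\bar\sigma_t),\bar\sigma_t)$ solves (1.2) and its first component is $C^1$. Proposition 4.2 gives $\bar u(s,\cdot,\mu)=u(s,\cdot,\mu)$. ∎

**Theorem 6.2.** *Assume (B) or (C). For small $T$, the function (5.1) is a classical solution on $[0,T]\times\mathcal O_R$, and it is covariant if $H,g_0$ do not depend on $q$. For each $\Lambda$ and small $s$, every $\Lambda$-regular solution of (1.2) with $\mu\in\mathcal O_R$ satisfies $U(s)=u(s,\mu)$.*

*Under (B) one also has $\|Du\,\eta\|_1\le C\|\eta\|_{-1}$. Every classical solution with such a bound agrees with $u$, for small $s$, at each smooth density in both domains.*

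*Proof.* By Proposition 5.2, $u(s,\cdot)$ is Lipschitz and Fréchet differentiable with values in $H^\ell$, with a uniform quadratic remainder. Its derivative is $Du(s,\mu)\eta=\dot U[\eta](s)$, and
$$\|Du\,\eta\|_\ell\le C\|\eta\|_{\ell+N},\qquad\|Du\,\eta\|_\infty\le C\|\eta\|_{d+N}\le C\|\eta\|_{\ell-2}.$$

Let $t<s$, and restrict the solution $(U,\sigma)$ with parameters $(s,\mu)$ to $[0,t]$. The restriction is $\Lambda$-regular and has terminal density $\sigma_t$. Compare it, by (5.3), with the solution with parameters $(t,\mu)$:
$$U(t)=u(t,\mu)+Du(t,\mu)[\sigma_t-\mu]+O((s-t)^2)\quad\text{in }H^\ell.$$
Expanding $U$ and $\sigma$ at time $s$ gives
$$\frac{u(s,\mu)-u(t,\mu)}{s-t}=\partial_tU(s)-Du(t,\mu)[\partial_t\sigma(s)]+O(s-t),\tag{6.3}$$
where
$$\partial_tU(s)=K*\mu-H(\cdot,\nabla u(s,\mu)),\qquad\partial_t\sigma(s)=-\operatorname{div}\big(\mu H_p(\cdot,\nabla u(s,\mu))\big).\tag{6.4}$$

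In particular $u$ is Lipschitz in $(s,\mu)$. For $\|\eta\|_m\le1$ we have
$$Du(s,\mu)\eta=\varepsilon^{-1}\big[u(s,\mu+\varepsilon\eta)-u(s,\mu)\big]+O(\varepsilon).$$
Hence $Du$ is continuous in $(s,\mu)$ in the operator norm from $H_0^m$ to $H^\ell$. By density it is strongly continuous from $H_0^{\ell+N}$ to $H^\ell$.

The functions (6.4) depend continuously on $(s,\mu)$ in $H^{\ell-2}$ and are bounded in $H^{\ell+7N}$. By interpolation they are continuous in $H^{\ell+N}$. Thus (6.3) shows that $u$ is $C^1$ and satisfies (2.6). Covariance and the assertion on $\Lambda$-regular solutions follow from Proposition 5.2(i).

Now assume (B). For $(w,\rho)=\dot Z[\eta]$, (2.2) and (2.3) give
$$|w|_1\le C|\rho|_{-1}\le C(\|\eta\|_{-1}+s|w|_1).$$
This proves the bound on $Du$.

Let $\bar u$ be another classical solution with this bound, and let $\mu$ be smooth. Use Proposition 4.4 with a larger $\ell$ if necessary; by Proposition 5.2(i) this does not change the solution for small $s$. Then, for small $s$, $\sigma$ is a $C^1$ curve in the domain of $\bar u$. The function $z(t)=\bar u(t,\sigma_t)-U(t)$ satisfies $z(0)=0$ and
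$$\partial_tz+\bar b\cdot\nabla z=D\bar u\Big[\operatorname{div}\big(\sigma\,(H_p(\cdot,\nabla U+\nabla z)-H_p(\cdot,\nabla U))\big)\Big],$$
with $\bar b$ bounded in $C^1$. The right side has $H^1$ norm at most $C\|z\|_1$. So $z=0$ by Gronwall's inequality. ∎

### 6.2. Necessity of the conditions

Let $K,G$ be even, so that their Fourier coefficients are real. Take $H=H(p)$ and $g_0=0$. For $k\in\mathbb Z^d\setminus\{0\}$, put $\lambda_k=4\pi^2\,k\cdot H_{pp}(0)k$, and define $\phi_k$ by
$$\phi_k''=\lambda_k\hat K(k)\phi_k,\qquad\phi_k(0)=1,\qquad\phi_k'(0)=\lambda_k\hat G(k).$$

**Lemma 6.3.** *If there is a covariant classical solution on $[0,T]\times\mathcal O$ with $1\in\mathcal O$, then every $\phi_k$ is positive on $[0,T]$. This positivity implies*
$$\lambda_k\hat K(k)\ge-\frac{\pi^2}{T^2},\qquad\lambda_k\hat G(k)\ge-\frac1T-\sqrt{(\lambda_k\hat K(k))^+}.\tag{6.5}$$

*Proof.* By covariance, $u(s,1)$ is constant in $q$, and $A_s=Du(s,1)$ commutes with translations. So $A_s$ multiplies $e^{2\pi ik\cdot q}$ by a number $a_k(s)$, which is continuous in $s$.

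Let $\eta$ be a real trigonometric polynomial of mean zero, and let $\mu=1+\varepsilon\eta$. As $\varepsilon\to0$,
$$\varepsilon^{-1}\operatorname{div}\big(\mu H_p(\nabla u(t,\mu))\big)\longrightarrow H_p(0)\cdot\nabla\eta+\operatorname{div}\big(H_{pp}(0)\nabla A_t\eta\big)$$
in $H^{\ell-2}$, boundedly in $t$. The operators $Du(t,\mu):H_0^{\ell-2}\to C^0$ are uniformly bounded, and by density they converge strongly to $A_t$.

We may therefore integrate (2.6) in time and differentiate at $\varepsilon=0$. The two terms containing $H_p(0)$ cancel, because $A_t$ is a Fourier multiplier. What remains is
$$a_k'=\hat K(k)-\lambda_ka_k^2,\qquad a_k(0)=\hat G(k).$$
Hence $a_k$ is real, and $\phi_k(s)=\exp\big(\lambda_k\int_0^sa_k\big)>0$ on $[0,T]$.

If the first inequality in (6.5) failed, $\phi_k$ would have a zero in every interval of length $T$. For the second, let $c=\sqrt{(\lambda_k\hat K(k))^+}$. Positivity gives $\phi_k''\le c^2\phi_k$, so
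$$0<\phi_k(T)\le\cosh cT+\phi_k'(0)\,\frac{\sinh cT}{c},$$
where the quotient is read as $T$ if $c=0$. Since $x\coth x\le1+x$, we get $\phi_k'(0)\ge-1/T-c$. ∎

**Theorem 6.4.** *Both equivalences in Statement 3 hold.*

*Proof.* Sufficiency is Theorem 6.2, since every smooth positive probability density lies in some $\mathcal O_R$.

(a) Apply Lemma 6.3 to $H=\frac12|p|^2$ and to $H=-\frac12|p|^2$. The first inequality in (6.5) bounds $|k|^2|\hat K(k)|$. The second then bounds $|k|^2|\hat G(k)|$. This is (B).

(b) Apply Lemma 6.3 to $H=\frac\lambda2|p|^2$ with $\lambda>0$, and call the existence time $T_\lambda$. The first inequality shows that $\langle k\rangle^2\hat K(k)$ is bounded below.

Suppose $1+|k|^2\hat K(k)^+$ is comparable to $\langle k\rangle^{2\theta}$. Then the first condition in (2.5) follows. The second inequality in (6.5) gives
$$4\pi^2|k|^2\hat G(k)\ge-\frac1{\lambda T_\lambda}-\frac C{\sqrt\lambda}\langle k\rangle^\theta,$$
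with $C$ independent of $\lambda$. Since $\lambda$ can be arbitrarily large, this is the second condition.

Suppose instead that $K,G$ are nonnegative multiples of one kernel. The case $K=0$ was just treated. Otherwise $G=cK$ with $c\ge0$, and (2.5) holds with $\theta=0$. ∎

**Remark 6.5.** The obstruction is already present in the MFG system. Suppose that $K,G$ are even and (B) fails. By the second assertion of Lemma 6.3, for one of the Hamiltonians $\pm\frac12|p|^2$ the functions $\phi_k$ have zeros $s_k>0$ arbitrarily close to $0$.

Let $c_k(q)=\cos(2\pi k\cdot q)$. Let $(U,\sigma)$ be any $C^1$ solution of (1.2) with $g_0=0$, $s=s_k$ and $\mu=1+\varepsilon c_k$. Put $x=\int\sigma c_k$ and $y=\int Uc_k$. Then
$$x'-\lambda_ky=\pm\int(\sigma-1)\nabla U\cdot\nabla c_k,\qquad y'-\hat K(k)x=\mp\frac12\int|\nabla U|^2c_k.$$
The function $\phi_k'x-\lambda_k\phi_ky$ vanishes at $0$ and equals $\varepsilon\phi_k'(s_k)/2$ at $s_k$. Its derivative is $\phi_k'(x'-\lambda_ky)-\lambda_k\phi_k(y'-\hat K(k)x)$. Since $\phi_k'(s_k)\neq0$,
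$$\int_0^{s_k}\!\!\int\big(|\nabla U|^2+|\sigma-1|^2\big)\ge C_k^{-1}|\varepsilon|.$$
So at these arbitrarily short times, a smooth perturbation of size $\varepsilon$ leaves no equilibrium within distance $o(\sqrt{|\varepsilon|})$ of the uniform one.

## 7. Appendix

**Verification of Example 1.** Suppose $f(z,\mu)$ has a Wasserstein gradient that is jointly continuous in $(z,\mu,x)$. Put $X^t=X+t(Y-X)$, with law $\mu^t$. The expansion along arbitrary plans recalled in Section 2.1 gives
$$f(z,\nu)-f(z,\mu)=\int_0^1\mathbb E\big[\nabla_\mu f(z,\mu^t)(X^t)\cdot(Y-X)\big]\,dt.$$
By uniform continuity, the remainder in (2.4) is at most $\mathbb E\big[|Y-X|\,\omega(|Y-X|+\varepsilon)\big]$. By the inequalities of Hölder and Markov, this is uniformly $o(\varepsilon)$ for every exponent greater than $1$.

The hypotheses of [May20, Sections 2.1–2.2] provide such gradients for $F,g,\nabla_qF,\nabla_qg$. They also give a uniform $C^3$ bound in $q$, so the Hessians are jointly continuous by interpolation. For (1.3) with $C^2$ data, these continuity and differentiability properties are immediate. ∎

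**Verification of Example 2.** We treat $K$; the argument for $G$ is the same. In the weights below, $|x|$ is the distance to $0$ in $\mathbb T^d$. Radial integration gives $|\nabla^iK(x)|\le C|x|^{-\beta}$ for $i\le2$.

Choose $r_0$ and $\gamma>r_0'$ with $\beta\gamma<\alpha$. A dyadic decomposition gives, for $\mu\in\mathscr P_M$,
$$\int|q-x|^{-\beta\gamma}\mu(dx)\le C_M,\qquad\int_{B(q,t)}|q-x|^{-\beta}\mu(dx)\le C_Mt^{\alpha-\beta}.$$
By the second bound, $(\nabla^iK*\mu)(q)$ is a uniform limit of convolutions with continuous kernels. It is therefore jointly continuous. Since $K\in W^{2,1}$, these functions are the derivatives of $K*\mu$.

Let $f$ be $K$ or one of its first derivatives. At Lebesgue points, a $W^{1,1}$ function satisfies
$$|f(x)-f(y)|\le C|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big),$$
where $\mathcal M$ is the maximal operator (see [Haj96]). Since $\beta<d$, we have $\mathcal M(|\cdot|^{-\beta})\le C|\cdot|^{-\beta}$. Hence the remainder
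$$\mathcal R=f(q-Y)-f(q-X)+\nabla f(q-X)\cdot(Y-X)$$
satisfies $|\mathcal R|\le C|Y-X|\big(|q-X|^{-\beta}+|q-Y|^{-\beta}\big)$ almost surely.

Given $t>0$, uniform continuity of $\nabla f$ away from $0$ gives $\delta>0$ such that $|\mathcal R|\le t|Y-X|$ outside the event
$$\{|q-X|<t\}\cup\{|Y-X|>\delta\}.$$
This event has probability at most $Mt^\alpha+\varepsilon/\delta$, where $\varepsilon=\|Y-X\|_{L^{r_0}}$. By Hölder's inequality, $\mathbb E|\mathcal R|\le C\varepsilon$ and
$$\mathbb E|\mathcal R|\le\varepsilon\Big(t+C\big(Mt^\alpha+\varepsilon/\delta\big)^{1/r_0'-1/\gamma}\Big).$$
Let $\varepsilon\to0$ and then $t\to0$. This proves (2.4) for $f*\mu$, with gradient $-\nabla f(q-\cdot)$. ∎

The condition $\alpha>\beta$ cannot be weakened to $\alpha=\beta$ for our notion of solution. Take $G=W_{d+2-\beta}$ with $0<\beta<d$, so that $-\Delta G\ge c|x|^{-\beta}-C$. The probability measure $\mu$ with density proportional to $|x|^{\beta-d}$ is Frostman with exponent $\beta$, but $\Delta G*\mu$ is unbounded near $0$. Thus $\nabla_qu(0,\cdot,\mu)$ cannot be Lipschitz.

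## References

[AM23] D. M. Ambrose and A. R. Mészáros. Well-posedness of mean field games master equations involving non-separable local Hamiltonians. *Trans. Amer. Math. Soc.* 376, 2023. arXiv:2105.03926.

[BC23] C. Bernardini and A. Cesaroni. Ergodic mean-field games with aggregation of Choquard-type. *J. Differential Equations* 364:296–335, 2023.

[Bes16] U. Bessi. Existence of solutions of the master equation in the smooth case. *SIAM J. Math. Anal.* 48:204–228, 2016.

[BLL23] C. Bertucci, J.-M. Lasry and P.-L. Lions. On Lipschitz solutions of mean field games master equations. arXiv:2302.05218, 2023.

[BWYY26] A. Bensoussan, T. K. Wong, S. C. P. Yam and H. Yuan. Global well-posedness of first-order mean field games and master equations with nonlinear dynamics. *ESAIM: COCV* 32:59, 2026.

[CCD22] J.-F. Chassagneux, D. Crisan and F. Delarue. A probabilistic approach to classical solutions of the master equation for large population equilibria. *Mem. Amer. Math. Soc.* 280, 2022.

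[CCP23] P. Cardaliaguet, M. Cirant and A. Porretta. Splitting methods and short time existence for the master equations in mean field games. *J. Eur. Math. Soc.* 25, 2023. arXiv:2001.10406.

[CD18] R. Carmona and F. Delarue. *Probabilistic Theory of Mean Field Games with Applications*, I–II. Springer, 2018.

[CDLL19] P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. *The Master Equation and the Convergence Problem in Mean Field Games*. Princeton University Press, 2019.

[CG15] P. Cardaliaguet and P. J. Graber. Mean field games systems of first order. *ESAIM: COCV* 21:690–722, 2015.

[Cir19] M. Cirant. On the existence of oscillating solutions in non-monotone mean-field games. *J. Differential Equations* 266, 2019. arXiv:1711.08047.

[GM22] W. Gangbo and A. R. Mészáros. Global well-posedness of master equations for deterministic displacement convex potential mean field games. *Comm. Pure Appl. Math.* 75, 2022. arXiv:2004.01660.

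[GS15] W. Gangbo and A. Święch. Existence of a solution to an equation arising from the theory of mean field games. *J. Differential Equations* 259:6573–6643, 2015.

[GT19] W. Gangbo and A. Tudorascu. On differentiability in the Wasserstein space and well-posedness for Hamilton–Jacobi equations. *J. Math. Pures Appl.* 125:119–174, 2019.

[Haj96] P. Hajłasz. Sobolev spaces on an arbitrary metric space. *Potential Anal.* 5:403–415, 1996.

[Hau09] M. Hauray. Wasserstein distances for vortices approximation of Euler-type equations. *Math. Models Methods Appl. Sci.* 19:1357–1384, 2009.

[HMC06] M. Huang, R. P. Malhamé and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle. *Commun. Inf. Syst.* 6, 2006.

[LL07] J.-M. Lasry and P.-L. Lions. Mean field games. *Jpn. J. Math.* 2:229–260, 2007.

[Loe06] G. Loeper. The reconstruction problem for the Euler–Poisson system in cosmology. *Arch. Ration. Mech. Anal.* 179:153–216, 2006.

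[May20] S. Mayorga. Short time solution to the master equation of a first order mean field game. *J. Differential Equations* 268:6251–6318, 2020. Numbering refers to arXiv:1811.08964.

[Mun22] S. Munoz. Classical and weak solutions to local first-order mean field games through elliptic regularity. *Ann. Inst. H. Poincaré C* 39:1–39, 2022.

[MZZ26] C. Mou, J. Zhang and J. Zhou. Local well-posedness of general mean field game master equations. arXiv:2606.29132, 2026.
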